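\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\LL{{\mathcal L}}
\def\JJ{{\mathcal J}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\BB{{\mathcal B}}
\def\dd{{\mathfrak d}}
\def\Sel{{\rm Sel}}
\def\PSO{{\rm PSO}}
\def\SO{{\rm SO}}
\def\tO{{\rm O}}
\def\Res{{\rm Res}}
\def\Nm{{\rm Nm}}
\def\Tr{{\rm Tr}}
\def\Vol{{\rm Vol}}
\def\Br{{\rm Br}}
\newcommand{\form}[1]{\langle\;,\,\rangle_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof that the Jacobians of monic even hyperelliptic curves
have $2$-Selmer groups of average size $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
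\maketitle

\begin{abstract}
In \cite{SW1}, Shankar and Wang stated that the $2$-Selmer groups of the
Jacobians of hyperelliptic curves over $\Q$, of fixed genus and with a marked
rational non-Weierstrass point, have average size $6$. The lower bound depends
on a uniformity estimate, and the published version of their paper asserts only
the upper bound. We give a short proof of the equality, including the
uniformity estimate. The main new step uses Hecke's theorem on the different to
turn a square factor of the discriminant into a condition of codimension two.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{SW1,SW2}, Arul Shankar and Xiaoheng Wang carried the work of Bhargava
and Gross \cite{BG} over to hyperelliptic curves with a marked rational
non-Weierstrass point. Fix a genus $n\geq2$, and put $N=2n+2$. Such a curve has
an equation
\begin{equation}\label{eq:curve}
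C_f:\quad y^2=f(x)=x^N+c_2x^{N-2}+\cdots+c_N
\end{equation}
with $c_i\in\Z$ and discriminant $\Delta(f)\neq0$. Let $S$ be the affine space
of polynomials of this shape, and let $J_f$ be the Jacobian of $C_f$. We order
the curves by
$$h(f)=\max_i|c_i|^{1/i}.$$
The height in \cite{SW1} is $h^{N(N-1)}$, so the ordering is the same. Shankar
and Wang proved:

\begin{theorem}[\cite{SW2}]\label{thm:known}
The average size of $\Sel_2(J_f)$ is at most $6$.
\end{theorem}

The main theorem of the preprint \cite{SW1} is that the average equals $6$. We
prove this statement in its most general form, without using
Theorem~\ref{thm:known}. A \emph{large family} is a set
$$F=\{f\in S(\Z): f\in\Sigma_v\text{ for all places }v\}$$
given by the following data. The set $\Sigma_\infty$ consists of the separable
$f\in S(\R)$ whose number of real roots lies in a given nonempty subset of
$\{0,2,\ldots,N\}$. Each $\Sigma_p\subset S(\Z_p)\setminus\{\Delta=0\}$ has
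positive measure and boundary of measure $0$. For all but finitely many $p$, the
set $\Sigma_p$ contains every $f$ with $p^2\nmid\Delta(f)$.

\begin{theorem}\label{thm:main}
For every $n\geq2$ and every large family $F$,
$$\lim_{X\to\infty}
\frac{\sum_{f\in F,\;h(f)<X}\#\Sel_2(J_f)}{\#\{f\in F:h(f)<X\}}=6.$$
\end{theorem}

The separable $f$ for which no prime satisfies $p^{2i}\mid c_i$ for all $i$ form
a large family; this is the normalization used in \cite{SW1}. The same is true
with $p^i$ in place of $p^{2i}$, and for any nonempty subfamily cut out by
finitely many congruences.

The lower bound requires a uniformity estimate. In \cite{SW1} it is quoted from
\cite{geosieve}, but the available version of that paper treats other
representations. Laga \cite{Laga}, who gave another proof of
Theorem~\ref{thm:known}, states the estimate as a conjecture. Bhargava, Shankar
and Wang \cite{BSW2} extend Theorem~\ref{thm:known} to global fields, and record
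that the estimate is unproved even over $\Q$. We prove it in the following
qualitative form, which suffices. Give $\Q^N$ the split bilinear form with
$(e_i,e_j)=1$ if $i+j=N+1$, and $0$ otherwise. Let $V$ be the space of
self-adjoint matrices of trace $0$. Write $f_T$ for the characteristic
polynomial of $T\in V$, and put $\Delta(T)=\Delta(f_T)$, $h(T)=h(f_T)$ and
$$D=\dim V=2+3+\cdots+N.$$

\begin{theorem}\label{thm:unif}
Let $W_X$ be either $\{f\in S(\Z):h(f)<X\}$ or
$\{T\in V(\Z):\max|T_{ij}|<X\}$. Then
$$\lim_{M\to\infty}\limsup_{X\to\infty}X^{-D}\,
\#\{w\in W_X: p^2\mid\Delta(w)\text{ for some prime }p>M\}=0.$$
\end{theorem}

The idea is as follows. Let $\beta$ be a root of $f$, and let $L=\Q(\beta)$. If
$p^2\mid\Delta(f)$ for a large prime $p$, then usually $p$ divides
$[\OO_L:\Z[\beta]]$. This cannot in general be seen from the reduction of $T$
modulo $p$. However, the different of $L$ is a square in the class group, so
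some ideal of the \emph{maximal} order carries a unimodular form for which
$\beta$ is self-adjoint. On this ideal, the minimal polynomial of $\beta$ modulo
$p$ has degree less than $N$. That is a condition of codimension two, to which
Ekedahl's sieve applies. Moreover, there are about as many of these new
operators as there were old ones.

The new form need not be split, so we must cut off the cusp for every quadratic
space. We do so by matching weights of $V$ with positive roots. This replaces
the induction over sets of vanishing coordinates in \cite{SW1}, and lets us
count by bounded convergence, without error terms. The algebraic part is also
shorter. Rational orbits come from one application of Riemann--Roch, and
integral orbits from reducing a $2\times2$ matrix. Pencils of quadrics, Newton
polygons, N\'eron models and compactified Jacobians are not needed.

The representation and the overall plan, ending in a Tamagawa number, are those
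of \cite{BS,BG,SW1}. Averaging over the group is due to Bhargava \cite{Bq}, and
our adelic formulation follows Poonen's account \cite{Po2}. The principle of
converting a condition modulo $p^2$ into one modulo $p$ comes from
\cite{geosieve}. For monic polynomials, an estimate like Theorem~\ref{thm:unif},
with a power saving, was proved by another method in \cite{BSW1}. The closest
precedent for our use of Hecke's theorem is the work of Swaminathan \cite{Sw},
who parameterizes square roots of the inverse different of the ring of a binary
form by pairs of symmetric matrices, one of them unimodular. No result of these
papers is used below. Apart from textbook material, we use the $x-T$ descent
map, reduction theory, the sparseness of thin sets, Ekedahl's sieve, Hecke's
theorem and the Tamagawa number of $\PSO_N$. Each is stated where it is needed.

In Section 2, we identify Selmer elements with orbits and find integral
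representatives. In Section 3, we cut off the cusp and prove
Theorem~\ref{thm:unif}. In Section 4, we deduce Theorem~\ref{thm:main}.

\section{Orbit parameterization}

Let $U$ be a $\Q$-vector space of dimension $N$ with a nondegenerate symmetric
bilinear form. Let $V$ be the space of its self-adjoint operators of trace $0$.
The group $G=\PSO(U)$ acts on $V$ by conjugation. For a field $k$, the group
$G(k)$ consists of the proper similitudes of $U_k$ modulo scalars. Let $S^\circ$
and $V^\circ$ be the loci where $\Delta\neq0$, and let $V_f$ be the fiber of $V$
above $f$. Put $r=n+1$.

Unless we say that $U$ is \emph{arbitrary}, it is the split space of the
introduction. In that case, $\rho$ denotes the reflection exchanging $e_r$ and
$e_{r+1}$.

\subsection{Geometric orbits}

Let $k$ be a field of characteristic $0$, and let $f\in S^\circ(k)$. Put
$L=k[x]/(f)=k[\beta]$. For $\alpha\in L^\times$, define
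$$\langle\lambda,\mu\rangle_\alpha
=\Tr_{L/k}\bigl(\alpha\lambda\mu/f'(\beta)\bigr)
=\text{the coefficient of $\beta^{N-1}$ in }\alpha\lambda\mu.$$
For arbitrary $U$, an operator $T\in V_f(k)$ makes $U_k$ a free $L$-module of
rank one. A choice of generator identifies the form on $U_k$ with some
$\form{\alpha}$. The class $\alpha(T)\in L^\times/L^{\times2}$ is a complete
invariant for the action of $\tO(U)(k)$ on $V_f(k)$. A class $\alpha$ occurs
exactly when $\form{\alpha}$ is isometric to $U_k$. We call $T$
\emph{distinguished} if $\alpha(T)\in k^\times L^{\times2}$.

The stabilizer of $T$ in $\tO(U)$ is $\Res_{L/k}\mu_2$, on which the determinant
is the norm. Hence $G(\bar k)$ is transitive on $V_f(\bar k)$, and the
stabilizer in $G$ is the group $(\Res_{L/k}\mu_2)_{\Nm=1}/\mu_2$ of order
$2^{2n}$.

In the basis $1,\beta,\ldots,\beta^{N-1}$, the Gram matrix of $\form{1}$ has
ones on the antidiagonal and zeros above it. In particular, $\Z_p[\beta]$ is
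self-dual for $\form{1}$ when $f\in S(\Z_p)$. In these coordinates we have
$\langle\lambda,\mu\rangle_1=(\lambda,u\mu)$, where $u$ is unipotent,
self-adjoint, and polynomial in $f$. Define $u^{1/2}$ by the binomial series.
Then $\kappa(f)=u^{1/2}\beta u^{-1/2}$ is a polynomial section $\kappa:S\to V$
over $\Q$, with $\alpha(\kappa(f))=1$. The map
\begin{equation}\label{eq:cover}
G\times S^\circ\to V^\circ,\qquad (g,f)\mapsto g\cdot\kappa(f)
\end{equation}
is a torsor under the stabilizer, so it is finite \'etale of degree $2^{2n}$.
Let $dT$ and $df$ be the volume forms given by bases of $V(\Z)$ and $S(\Z)$.

\begin{lemma}\label{lem:geom}
{\rm(a)} For arbitrary $U$, the polynomial $\Delta$ on $V$ is absolutely
irreducible.

{\rm(b)} There is an invariant volume form $\omega$ on $G$, defined over $\Q$,
such that \eqref{eq:cover} pulls $dT$ back to $\omega\wedge df$. The same holds
with any local section in place of $\kappa$.
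\end{lemma}

\begin{proof}
(a) We work over $\C$, where $U$ is split. Since $G$ is connected and has no
nontrivial characters, every factor $P$ of $\Delta$ is $G$-invariant. Thus
$P(T)=P(\kappa(f_T))$ on $V^\circ$, and hence on $V$. The claim follows because
the discriminant is irreducible on $S$.

(b) For any invariant $\omega\neq0$, the pullback is $j(f)\,\omega\wedge df$,
where $j$ is a nonzero polynomial on $S$. Another section is locally of the form
$f\mapsto\gamma(f)\cdot\kappa(f)$, after extending scalars. It gives the same
$j$, since $\omega$ is invariant on both sides. Let $f_\lambda$ have
coefficients $\lambda^ic_i$, and apply this to the section
$f\mapsto\lambda^{-1}\kappa(f_\lambda)$. Both $dT$ and $df$ scale by
$\lambda^D$, so $j(f_\lambda)=j(f)$. Hence $j$ is constant, and we rescale
$\omega$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $U$ be arbitrary.

{\rm(a)} If $\Omega\subset V^\circ(\Q_v)$ is compact, then so is the set of $g$
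in $\tO(U)(\Q_v)$, or in $G(\Q_v)$, for which $g\cdot\Omega$ meets $\Omega$.

{\rm(b)} Some compact set $\Omega_0\subset V(\R)$ meets the $G(\R)$-orbit of
every $T\in V^\circ(\R)$ with $h(T)\leq1$.
\end{lemma}

\begin{proof}
(a) For either group, $(g,T)\mapsto(T,g\cdot T)$ is a torsor over
$V^\circ\times_SV^\circ$ under a finite group scheme. It is therefore proper on
$\Q_v$-points.

(b) The eigenvalues of $T$ have absolute value at most $2$. The space $U_\R$ is
an orthogonal sum of eigenlines and of $T$-stable planes. Each plane is a copy of
$\C$ with the form ${\rm Re}(zw)$, on which $T$ is multiplication by an
eigenvalue. So $T$ has bounded entries in some orthogonal basis of vectors of
norm $\pm1$. Up to order, all such bases are $\tO(U)(\R)$-equivalent, and
$\SO(U)(\R)$ has index $2$ in this group.
\end{proof}

\subsection{Rational orbits and the Selmer group}

Write $C=C_f$ and $J=J_f$. Let $\infty,\infty'$ be the points of $C$ at
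infinity, and let $P_1,\ldots,P_N$ be its Weierstrass points. Put
$Z=(\Res_{L/k}\mu_2)/\mu_2$, and let $\varepsilon_i\in Z(\bar k)$ be the sign
change at the $i$th root. Sending $P_i-P_j$ to $\varepsilon_i\varepsilon_j$
identifies $J[2]$ with the kernel of $\Nm:Z\to\mu_2$, that is, with the
stabilizer of $\kappa(f)$. We obtain a map $\theta:H^1(k,J[2])\to H^1(k,Z)$.
Kummer theory gives an exact sequence
\begin{equation}\label{eq:brauer}
1\to L^\times/k^\times L^{\times2}\to H^1(k,Z)\to\Br(k).
\end{equation}

The kernel of $\theta$ is generated by the class $\eta$ of
$\sigma\mapsto\sigma(\varepsilon_1)/\varepsilon_1$. This is the Kummer class of
$\infty-\infty'\sim2(\infty-P_1)$. It vanishes if $f$ has a root in $k$. If $f$
has Galois group $S_N$, then $Z(k)=0$, so $J[2](k)=0$ and $\eta\neq0$.

For $T=g\cdot\kappa(f)\in V_f(k)$ with $g\in G(\bar k)$, let
$c(T)\in H^1(k,J[2])$ be the class of $\sigma\mapsto g^{-1}\sigma(g)$. As usual,
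$c(T)=c(T')$ if and only if $T$ and $T'$ are $G(k)$-conjugate.

\begin{proposition}\label{prop:orbits}
We have $\theta(c(T))=\alpha(T)$, so $T$ is distinguished exactly when
$c(T)\in\{0,\eta\}$. Also $c(\rho T\rho^{-1})=c(T)+\eta$. A class is of the form
$c(T)$ if and only if its image under $\theta$ is represented by some
$\alpha\in L^\times$ with $\form{\alpha}$ split.
\end{proposition}

\begin{proof}
Multiplication by $\sqrt\alpha$ is an isometry from $\form{\alpha}$ to
$\form{1}$ over $\bar k$ that commutes with $\beta$. This gives the first
statement. For the second, note that $\rho g\varepsilon_1\in G(\bar k)$ carries
$\kappa(f)$ to $\rho T\rho^{-1}$. It follows that the image of $c$ is a union of
fibers of $\theta$, which gives the last statement.
\end{proof}

A class in $H^1(k,J[2])$ is \emph{soluble} if it comes from $J(k)/2J(k)$, and
$T$ is \emph{soluble} if $c(T)$ is. Since $C(k)\neq\emptyset$, every point of
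$J(k)$ is represented by a $k$-rational divisor $\sum m_i(x_i,y_i)$ supported at
affine points with $y_i\neq0$. By \cite[\S9]{PS}, the map $\theta$ sends its
Kummer class to $\prod(x_i-\beta)^{m_i}$.

Let $\tau$ be the hyperelliptic involution. Replacing $-P$ by $P^\tau$, or
deleting a pair $P+P^\tau$, changes this product only by a square. Thus $\theta$
of any soluble class is represented by
\begin{equation}\label{eq:alpha}
\alpha=a(\beta),\qquad a(x)=\prod_{P\in E}(x-x(P)),
\end{equation}
where $E$ is an effective $k$-rational affine divisor disjoint from $E^\tau$.

\begin{lemma}\label{lem:split}
For $\alpha$ as in \eqref{eq:alpha}, the form $\form{\alpha}$ is split. Hence
every soluble class is of the form $c(T)$.
\end{lemma}

\begin{proof}
By Riemann--Roch, the space $H^0(C,(2n+\deg E)\infty-E)$ has dimension $n+1$.
Let $z$ lie in this space, and let $z_0\in L$ be its restriction to the subscheme
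$y=0$. If $z_0=0$, then $z$ has at least $N+\deg E$ zeros, so $z=0$. The function
$zz^\tau$ is a polynomial in $x$ of degree at most $2n+\deg E$, and it is
divisible by $a$. Write $zz^\tau=aq$, with $\deg q\leq N-2$. Then
$\alpha(z_0/\alpha)^2=q(\beta)$ has no $\beta^{N-1}$ term. So the elements
$z_0/\alpha$ form an isotropic subspace of dimension $n+1$.
\end{proof}

\begin{theorem}\label{thm:selmer}
For $f\in S^\circ(\Q)$, the map $c$ is a bijection from the $G(\Q)$-orbits in
$V_f(\Q)$ that are soluble over every $\Q_v$ to $\Sel_2(J_f)$.
\end{theorem}

\begin{proof}
Only surjectivity remains. The image of a Selmer class in $\Br(\Q)$ vanishes at
every place, so it is zero. By \eqref{eq:brauer}, its image under $\theta$ is
represented by some $\alpha\in L^\times$. The form $\form{\alpha}$ is split at
every place by Lemma~\ref{lem:split}, and so over $\Q$ by Hasse--Minkowski. Now
apply Proposition~\ref{prop:orbits}.
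\end{proof}

\begin{lemma}\label{lem:local}
The soluble elements form an open and closed subset of $V^\circ(\Q_v)$. For
$f\in S^\circ(\Q_v)$,
\begin{equation}\label{eq:index}
\#\bigl(J(\Q_v)/2J(\Q_v)\bigr)=|2|_v^{-n}\,\#J[2](\Q_v).
\end{equation}
\end{lemma}

\begin{proof}
Let $\JJ\to S^\circ$ be the relative Jacobian. The morphism
$$(G\times\JJ)/\JJ[2]\to(G\times S^\circ)/\JJ[2]=V^\circ$$
is smooth and proper, as one sees by pulling back along \eqref{eq:cover}. Its
image on $\Q_v$-points is therefore open and closed. Its fiber above $T$ is the
$J$-torsor induced by $c(T)$, which has a point exactly when $T$ is soluble.
Formula \eqref{eq:index} holds because doubling on the compact group $J(\Q_v)$
locally multiplies Haar measure by $|2|_v^n$.
\end{proof}

\subsection{Integral orbits}

Let $G(\Z_p)\subset G(\Q_p)$ be the stabilizer of the homothety class of
$\Z_p^N$.

\begin{proposition}\label{prop:integral}
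If $f\in S(\Z_p)$ is separable, then every soluble $G(\Q_p)$-orbit in
$V_f(\Q_p)$ meets $\frac14V(\Z_p)$.
\end{proposition}

\begin{proof}
Let $T$ be soluble, and take $E$, $a$ and $\alpha$ as in \eqref{eq:alpha}. The
function $x$ embeds $E$ in the affine line, so $y$ agrees on $E$ with a
polynomial $b(x)$. Hence $f=b^2-ac$ for some $c\in\Q_p[x]$. Put
$$B=\begin{pmatrix}a&b\\b&c\end{pmatrix},\qquad
[u,w]=\text{the coefficient of $x^{-1}$ in }u^tB^{-1}w\in\Q_p((x^{-1})).$$
This is a symmetric pairing on the cokernel of $B$ on $\Q_p[x]^2$. Since $a$ is
prime to $f$, the cokernel is free over $L$ on the second basis vector, and the
pairing is $-\form{\alpha}$. Up to isomorphism and scaling of the pairing,
nothing changes if we multiply $B$ by a nonzero constant, or replace it by
$g^tBg$ with $g\in{\rm GL}_2(\Q_p[x])$.

Scale $B$ so that its entries lie in $\Z_p[x]$ and $\det B=-p^{2e}f$. Suppose
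$e>0$. Then $B$ modulo $p$ has a primitive kernel vector over the Euclidean ring
$\F_p[x]$. After elementary operations, which lift to $\Z_p[x]$, we may assume
that $p$ divides $b$ and $c$. Then $p^2\mid ac$. If $p\mid a$, divide $B$ by
$p$. Otherwise $p^2\mid c$, and we replace $(a,b,c)$ by $(a,b/p,c/p^2)$. Both
steps lower $e$, so we may assume $\det B=-f$.

The cokernel $\Lambda$ of $B$ on $\Z_p[x]^2$ is killed by the monic polynomial
$f$. It has no $p$-torsion, because $B$ is injective modulo $p$. So $\Lambda$ is
a lattice. The pairing is integral on it, because $1/f\in\Z_p[[x^{-1}]]$. It is
also nondegenerate modulo $p$: if $[u,w]=0$ for all $u\in\F_p[x]^2$, then
$B^{-1}w$ is a polynomial vector.

Thus $T$ preserves a lattice $\Lambda$ that is self-dual for some multiple of the
split form. For this multiple, which is again split, choose a maximal even
lattice $\Lambda_0\supset2\Lambda$. All maximal even lattices in a quadratic
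space over $\Q_p$ are isometric \cite[91:2]{OM}. So $\Lambda_0$ is self-dual and
equals $g\Z_p^N$ for a similitude $g$. Replacing $g$ by $g\rho$ if necessary, we
have $g\in G(\Q_p)$. Duality gives
$2\Lambda\subset\Lambda_0\subset\frac12\Lambda$, so $4T$ preserves $\Lambda_0$.
\end{proof}

\begin{proposition}\label{prop:good}
Let $p$ be odd, and let $T\in V(\Z_p)$ satisfy $p^2\nmid\Delta(T)$. Then $T$ is
soluble, and every $g\in G(\Q_p)$ with $g^{-1}\cdot T\in V(\Z_p)$ lies in
$G(\Z_p)$.
\end{proposition}

\begin{proof}
The ring $R=\Z_p[\beta]$ is the maximal order of $L$. Since
$\Delta(f)=\pm\Nm f'(\beta)$, the greatest common divisor of $f$ and $f'$ modulo
$p$ has degree at most $1$. So $f$ has a simple root in $\bar\F_p$, and $L$ has
an unramified factor.

The lattice $\Z_p^N$ corresponds to a fractional ideal $I$ with $\alpha I^2=R$.
If $g$ is as in the statement and has multiplier $\lambda$, then $g\Z_p^N$
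corresponds to an ideal $I'$ with $\alpha I'^2=\lambda R$. The unramified factor
shows that $\lambda$ has even valuation. Hence $I'$ is homothetic to $I$, and
$g\in G(\Z_p)$.

The equation $\alpha I^2=R$ also shows that $\alpha$ is a unit times a square.
Over $\Q_p^{\rm ur}$ it becomes a square and $\eta$ vanishes, so $c(T)$ is
unramified. This applies to every integral element of $V_f$. By
Lemma~\ref{lem:split} and Proposition~\ref{prop:integral}, all soluble classes
are therefore unramified. There are $\#J[2](\Q_p)$ unramified classes, and by
\eqref{eq:index} there are as many soluble ones. So $c(T)$ is soluble.
\end{proof}

\section{Orbit counting}

In \S\ref{sec:cusp} and \S\ref{sec:sieve}, the space $U$ is arbitrary,
$\LL\subset V(\Q)$ is a lattice, and $\Gamma\subset G(\Q)$ is an arithmetic
subgroup preserving $\LL$. Let $\LL^*$ be the set of $T\in\LL$ that have nonzero
discriminant and are not distinguished over $\Q$. Implied constants never depend
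on $X$.

\subsection{Averaging and cutting off the cusp}\label{sec:cusp}

For a compact set $\Omega\subset V(\R)$, define a function on
$\Gamma\backslash G(\R)$ by
$$\nu_X(g)=X^{-D}\,\#(\LL^*\cap Xg\cdot\Omega).$$

\begin{theorem}\label{thm:cusp}
Let $\Phi_X$ be measurable functions on $\Gamma\backslash G(\R)$ with
$|\Phi_X|\ll\nu_X$. If $\Phi_X$ tends pointwise to a constant $\mu$ as
$X\to\infty$, then $\int\Phi_X\,dg\to\mu\,\Vol(\Gamma\backslash G(\R))$.
\end{theorem}

\begin{proof}
The quotient has finite volume, and the functions $\nu_X$, for $X\geq1$, are
uniformly bounded on each compact set. By bounded convergence, it is enough to
show that $\limsup_X\int\nu_X$ is small outside a large compact set.

Choose a basis of $U$ in which $e_i,e_{N+1-i}$, for $i\leq\ell$, are mutually
orthogonal hyperbolic pairs, and the other vectors span an anisotropic orthogonal
complement. Let $A^+$ be the set of $t={\rm diag}(t_1,\ldots,t_N)$ with
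$$t_1\geq\cdots\geq t_N>0,\qquad t_it_{N+1-i}=1,\qquad
t_i=1\ \text{ for }\ \ell<i\leq N-\ell.$$
The positive roots of $G$ take the values $t_i/t_j$ with $i<j$ and $i+j\leq N$.
Let $\delta(t)$ be the inverse of their product.

By reduction theory \cite[\S\S12--15]{Borel}, the quotient
$\Gamma\backslash G(\R)$ is covered by finitely many $G(\Q)$-translates of a
Siegel set. Each element of the Siegel set is $tz$, with $t\in A^+$ and $z$ in a
fixed compact set, and Haar measure pushes forward to $O(\delta(t)\,d^\times t)$
on $A^+$. (If $\ell=r$, the Weyl chamber is $A^+\cup\rho A^+\rho^{-1}$, and the
second half is treated by exchanging $e_r$ and $e_{r+1}$.) We may replace $\LL$
by a $G(\Q)$-translate and enlarge $\Omega$. It therefore suffices to prove that,
for $t_0\geq1$,
\begin{equation}\label{eq:cusp}
\int_{t\in A^+,\ t_1>t_0}\nu_X(t)\,\delta(t)\,d^\times t
\ll t_0^{-1/2}+X^{-1/2}(\log X)^r.
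\end{equation}

Suppose that $T\in\LL^*\cap Xt\cdot\Omega$. Its entries have bounded
denominators and satisfy $T_{ij}\ll Xt_i/t_j$. So there is a constant $K\geq1$
such that $T_{ij}=0$ whenever $t_j/t_i>KX$. Put $s_j=t_j/t_{j+1}$ for
$1\leq j<N$, and note that $s_j=s_{N-j}$. We make two observations.

\begin{itemize}
\item[(i)] \emph{Every $s_j$ is at most $KX$.} Otherwise $s_j>KX$ for some
$j\leq\ell$, and $T$ preserves the isotropic space spanned by $e_1,\ldots,e_j$.
But the eigenvectors of $T$ form an orthogonal basis of $U_\C$, so none of them
is isotropic.

\item[(ii)] \emph{Some $s_j$ is at most $(KX)^{1/2}$.} Otherwise $\ell=r$, and
$T_{ij}=0$ for $i\geq j+2$. Then $(e_1,T^me_1)=0$ for $0\leq m\leq N-2$. If $e_1$
corresponds to $\xi\in L$, this says that $\alpha\xi^2\in\Q$. As $\xi\neq0$ and
$L$ is reduced, $\alpha\xi^2\in\Q^\times$. So $T$ is distinguished, a
contradiction.
\end{itemize}

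The weights of $t$ on $V$ have product $1$. Those below the diagonal are
$t_j/t_i$ with $i<j$ and $i+j\leq N+1$, and the others are at least $1$. A
coordinate of weight $w$ takes $O(\max(1,Xw))$ values. Hence
$$\nu_X(t)\ll\prod_{i<j,\ i+j\leq N+1}\max\Bigl(1,\frac{t_i}{Xt_j}\Bigr).$$
Assume $\nu_X(t)\neq0$. By (i), the factors with $j=i+1$ are bounded. The
remaining factors correspond bijectively to the positive roots, the factor
$(i,j+1)$ being matched with the root $(i,j)$. Therefore
\begin{equation}\label{eq:match}
\nu_X(t)\,\delta(t)\ll
\prod_{i<j,\ i+j\leq N}\max\Bigl(\frac{t_j}{t_i},\frac{s_j}{X}\Bigr).
\end{equation}

By (i), every factor in \eqref{eq:match} is bounded. Let $j$ be the largest
index satisfying (ii), so that $r\leq j\leq N-1$. If $j>r$, then $t_j\leq1$. If
$j=r$, then $t_j/t_1\leq1/s_1=1/s_{N-1}\leq X^{-1/2}$. In both cases, the factor
$(1,j)$ gives
$$\nu_X(t)\,\delta(t)\ll t_1^{-1}+X^{-1/2}.$$
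The integral of $t_1^{-1}$ over $t_1>t_0$ is $O(t_0^{-1/2})$, and the region
allowed by (i) has measure $O((\log X)^r)$. This proves \eqref{eq:cusp}.
\end{proof}

\begin{corollary}\label{cor:orbits}
Let $E_X\subset\LL^*$ be $\Gamma$-stable sets such that
$\#(E_X\cap X\Omega)=o(X^D)$ for every compact $\Omega$. Then $E_X$ contains
$o(X^D)$ orbits of $\Gamma$ with $h<X$.
\end{corollary}

\begin{proof}
Let $\Omega$ be a compact neighborhood of the set $\Omega_0$ of
Lemma~\ref{lem:compact}. By unfolding and Theorem~\ref{thm:cusp},
$$\sum_{T\in\Gamma\backslash E_X}
\frac{\Vol\{g\in G(\R):g^{-1}\cdot T\in X\Omega\}}{\#{\rm Stab}_\Gamma(T)}
=\int_{\Gamma\backslash G(\R)}\#(E_X\cap Xg\cdot\Omega)\,dg=o(X^D).$$
The terms with $h(T)<X$ are bounded below by a positive constant.
\end{proof}

\subsection{Standard sieve estimates}\label{sec:sieve}

Here we take $\LL=V(\Q)\cap{\rm End}(\Lambda)$ for a lattice $\Lambda\subset U$.
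Let $W_X$ be either $\{f\in S(\Z):h(f)<X\}$ or $\LL\cap X\Omega$, with $\Omega$
compact. In both cases $W_X$ lies in a box of volume $O(X^D)$ whose sides have
length at least $X$. We use three standard facts.

\begin{itemize}
\item[(S1)] A thin set has $o(X^D)$ points in $W_X$. Indeed, for a set of primes
$p$ of positive density, its integral points miss a fixed positive proportion of
the classes modulo $p$ \cite[\S3.6]{Serre}.

\item[(S2)] Let $Y$ be a closed subscheme over $\Z$ whose generic fiber has
codimension at least $2$. Then at most $(\epsilon_M+o(1))X^D$ points of $W_X$
reduce into $Y$ modulo some prime $p>M$, where $\epsilon_M\to0$ as $M\to\infty$.
This is Ekedahl's sieve \cite{Ek}, in the form of \cite[Lemma 5.1]{Po1}.

\item[(S3)] The polynomial $\Delta$ is squarefree by Lemma~\ref{lem:geom}, so it
vanishes on a proportion $O(p^{-2})$ of the classes modulo $p^2$. Hence
$O(X^D/M)$ points of $W_X$ satisfy $p^2\mid\Delta$ for some prime
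$M<p\leq X^{1/2}$.
\end{itemize}

By Hilbert's irreducibility theorem, the $f$ whose Galois group is not $S_N$ form
a thin set. For split $U$, the same holds for the $T$ with such an $f_T$, since
the section $\kappa$ shows that the generic $f_T$ has group $S_N$. For split $U$,
the distinguished $T$ also form a thin set. Indeed, by
Proposition~\ref{prop:orbits}, either $T$ or $\rho T\rho^{-1}$ lifts to a
rational point of the irreducible cover \eqref{eq:cover}, which has degree
greater than $1$.

We apply (S2) to two subschemes. Let $Y_S\subset S$ be the locus where
$\deg\gcd(f,f')\geq2$. Let $Y_V\subset V$ be the locus where either $f_T\in Y_S$
or $1,T,\ldots,T^{N-1}$ are linearly dependent. Over $\C$, each lies in the
irreducible hypersurface $\Delta=0$. If $f$ has exactly $N-1$ distinct roots,
then $f\notin Y_S$ and $\kappa(f)\notin Y_V$. So both have codimension at least
$2$.

\subsection{The uniformity estimate}

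Fix an integer $M>N$. Call $f\in S(\Z)$ \emph{admissible} if it is irreducible
over $\Q$ and lies outside $Y_S$ modulo every prime $p>M$. Modulo such a prime,
$f$ has at least $N-1$ distinct roots. By Hensel's lemma, $L\otimes\Q_p$ is then
the product of an unramified algebra and at most one quadratic algebra. Thus
\begin{equation}\label{eq:adm}
p^2\nmid{\rm disc}(L),\text{ and some prime of $L$ above $p$ is unramified,}
\qquad\text{for all }p>M.
\end{equation}

Let $\EE(f)\subset L^\times/L^{\times2}$ be the finite group of classes with even
valuation at all primes above all $p>M$. Let $\BB(X)$ be the set of admissible
$f$ with $h(f)<X$ such that $p^2\mid\Delta(f)$ for some prime $p>\log X$. The
following proposition is the key step.

\begin{proposition}\label{prop:hecke}
For fixed $M$, we have $\displaystyle\sum_{f\in\BB(X)}\#\EE(f)=o(X^D)$.
\end{proposition}

\begin{proof}
Assume $\log X>M$. Let $f\in\BB(X)$, and let $\dd$ be the different of $L$. The
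dual of a fractional $\OO_L$-ideal $I$ under $\form{\alpha}$ is
$(\alpha\dd I/f'(\beta))^{-1}$. Hecke's theorem \cite[Theorem 176]{Hecke} states
that the class of $\dd$ is a square in the class group of $L$. So we can choose
$\alpha_0\in L^\times$ such that $\alpha_0\dd/f'(\beta)$ is the square of an
ideal.

For each class in the coset $\alpha_0\EE(f)$, choose a representative $\alpha$
and a fractional ideal $I$ such that
$${\mathfrak s}=\alpha\dd I^2/f'(\beta)$$
is an integral ideal dividing $M!$. The dual of $I$ is ${\mathfrak s}^{-1}I$.
Thus $(I,\form{\alpha})$ is an integral lattice of rank $N$, with nonzero
determinant of absolute value at most $(M!)^N$. There are only finitely many such
lattices up to isometry \cite[Chapter 9, Theorem 1.1]{Cassels}; call them
$\Lambda_1,\ldots,\Lambda_m$.

Multiplication by $\beta$ on $I$ gives a self-adjoint operator $T$ on some
$\Lambda_i$, with $f_T=f$ and $\alpha(T)=\alpha$. Different pairs $(f,\alpha)$
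give different $\SO(\Lambda_i)$-orbits.

Let $p>\log X$ satisfy $p^2\mid\Delta(f)$. By \eqref{eq:adm}, $p$ divides
$[\OO_L:\Z[\beta]]$. So $1,\beta,\ldots,\beta^{N-1}$ are linearly dependent in
$\OO_L/p\OO_L$. Since $I$ is an $\OO_L$-module, they are also dependent as
operators on $I/pI$. Hence $T$ lies in $Y_V$ modulo $p$.

For each of the spaces $U=\Lambda_i\otimes\Q$, apply Corollary~\ref{cor:orbits}
to the set of $T\in\LL^*$ that lie in $Y_V$ modulo some $p>\log X$, with $\Gamma$
the image of $\SO(\Lambda_i)$. Its hypothesis holds by (S2). We conclude that
there are $o(X^D)$ pairs $(f,\alpha)$ with $f\in\BB(X)$,
$\alpha\in\alpha_0\EE(f)$ and $\alpha\notin\Q^\times L^{\times2}$.

It remains to bound the share of the distinguished classes. Let $s$ be the number
of primes up to $M$. By \eqref{eq:adm}, a rational number whose class lies in
$\EE(f)$ has even valuation at each $p>M$. So at most $2^{s+1}$ classes of
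$\alpha_0\EE(f)$ lie in $\Q^\times L^{\times2}$. On the other hand, $\EE(f)$
contains the units of $\OO_L[1/M!]$ modulo squares. As $L$ has at least three
infinite places, Dirichlet's theorem gives $\#\EE(f)\geq2^{s+3}$. So we have
counted at least three quarters of each coset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
By (S3), it suffices to show that $o(X^D)$ points of $W_X$ satisfy
$p^2\mid\Delta$ for some $p>X^{1/2}$. Fix $\epsilon>0$.

For polynomials, (S1) and (S2) give an $M$ such that all but $\epsilon X^D$
elements of $W_X$ are admissible when $X$ is large. Proposition~\ref{prop:hecke}
then finishes the proof.

For matrices, we use (S1)--(S3), and the fact that $\{\Delta=0\}$ has measure $0$
in $V(\R)$ and in each $V(\Z_p)$. We can choose $M>N$, and then $\epsilon'>0$,
such that for large $X$ all but $\epsilon X^D$ elements $T\in W_X$ satisfy:
\begin{itemize}
\item[(a)] $f_T$ is irreducible, and $T$ lies outside $Y_V$ modulo every $p>M$;
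\item[(b)] $p^2\nmid\Delta(T)$ for $M<p\leq X^{1/2}$;
\item[(c)] $|\Delta(T/X)|\geq\epsilon'$, and $|\Delta(T)|_p\geq\epsilon'$ for
$p\leq M$.
\end{itemize}
For these $T$, the polynomial $f_T$ is admissible and $h(f_T)\ll X$. We claim
that $\alpha(T)\in\EE(f_T)$, and that the map $T\mapsto(f_T,\alpha(T))$ on these
$T$ has fibers of size bounded independently of $X$. The theorem then follows
from Proposition~\ref{prop:hecke}, with $X$ replaced by a constant multiple.

Let $p>M$, and put $R=\Z_p[\beta]$. By (a), $T$ has a cyclic vector modulo $p$,
so $\Z_p^N$ is free of rank one over $R$. It is also self-dual. Hence, over
$\Q_p$, the class $\alpha(T)$ is represented by a unit of $R$. This shows that
$\alpha(T)\in\EE(f_T)$.

Every other self-dual lattice that is free over $R$ has the form $\xi\Z_p^N$,
where $\xi\in L\otimes\Q_p$ and $\xi^2\in R^\times$. Since $p$ is odd, the number
of these lattices is at most
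$$\#(R^\times/R^{\times2})\cdot\#\mu_2(L\otimes\Q_p)\leq4^N.$$
If $p^2\nmid\Delta(T)$, then $R$ is maximal and there is only one. By (b) and the
bound $0<|\Delta(T)|\ll X^{N(N-1)}$, this is the case for all but $O(1)$ primes
$p>M$.

Any element of the fiber through $T$ is $\gamma^{-1}T\gamma$ for some
$\gamma\in\tO(U)(\Q)$. Each $\gamma\Z_p^N$ with $p>M$ is one of the lattices just
counted, so there are $O(1)$ possibilities for the collection
$(\gamma\Z_p^N)_{p>M}$. Suppose that $\gamma_1$ and $\gamma_2$ give the same
collection. Then $\gamma_2^{-1}\gamma_1$ is integral at all $p>M$. It also
conjugates one element satisfying (c) to another. By Lemma~\ref{lem:compact}(a),
it lies in a fixed compact set at $\infty$ and at each $p\leq M$. Its entries
therefore have bounded size and bounded denominators, which leaves $O(1)$
possibilities. This proves the claim.
\end{proof}

\section{Proof of the main theorem}

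Let $U$ be split again, and let $F$ be a large family. Put $\Sigma'_p=\Sigma_p$
and $\Sigma'_\infty=\{f\in\Sigma_\infty:h(f)<1\}$.

\subsection{The number of curves of bounded height}

The product $\mu(F)=\prod_v\Vol(\Sigma'_v)$ is positive by (S3). The number of
$f\in S(\Z)$ with $h(f)<X$ that satisfy the conditions at $\infty$ and at all
$p\leq M$ is asymptotic to $X^D$ times the corresponding partial product. For
large $M$, a condition at $p>M$ can fail only if $p^2\mid\Delta(f)$. So
Theorem~\ref{thm:unif} gives
\begin{equation}\label{eq:curves}
\#\{f\in F:h(f)<X\}\sim\mu(F)X^D.
\end{equation}

\subsection{Measures and local weights}

Give $G(\Q_v)$ the measure $dg=\lambda_v|\omega|_v$. Here $\lambda_p$ is chosen
so that $G(\Z_p)$ has volume $1$, and $\lambda_\infty$ so that
$\prod_v\lambda_v=1$. The product of these measures is the Tamagawa measure. The
Tamagawa number of a split semisimple group is the degree of its simply connected
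cover \cite{Langlands,Ono}, which for $G$ is $4$. We also have
$G(\A)=G(\Q)G(\R)G(\widehat\Z)$, since the Iwasawa decomposition reduces this to
the same statement for ${\mathbb G}_a$ and ${\mathbb G}_m$. Hence
\begin{equation}\label{eq:tamagawa}
\Vol(G(\Z)\backslash G(\R))=4.
\end{equation}

Put $\LL=\frac14V(\Z)$, and let $\psi_p$ be the indicator function of
$\LL\otimes\Z_p$. Let $\psi_\infty\geq0$ be a continuous function of compact
support on $V(\R)$ that equals $1$ near $\Omega_0$. Let $\chi_v$ be the indicator
function of the soluble $T\in V^\circ(\Q_v)$ with $f_T\in\Sigma'_v$. Define
$$m_v(T)=\int_{G(\Q_v)}\psi_v(g^{-1}\cdot T)\,dg,\qquad
\phi_v=\frac{\chi_v\psi_v}{m_v},$$
with $\phi_v=0$ wherever $\chi_v=0$.

By Lemma~\ref{lem:compact}(a), the invariant function $m_v$ is finite and
continuous on $V^\circ(\Q_v)$. Where $\chi_v=1$, we have $m_p\geq1$ by
Proposition~\ref{prop:integral}, and $m_\infty\gg1$ by
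Lemma~\ref{lem:compact}(b). So $0\leq\phi_p\leq1$, and $\phi_\infty$ is bounded.
By Lemma~\ref{lem:local}, each $\phi_v$ is continuous outside a closed set of
measure $0$. By construction,
\begin{equation}\label{eq:orbital}
\int_{G(\Q_v)}\phi_v(g^{-1}\cdot T)\,dg=\chi_v(T).
\end{equation}
For all large $p$, Proposition~\ref{prop:good} gives
\begin{equation}\label{eq:one}
\phi_p(T)=1\quad\text{whenever }T\in V(\Z_p)\text{ and }p^2\nmid\Delta(T).
\end{equation}

We integrate $\phi_v$ fiber by fiber, using Lemma~\ref{lem:geom}(b). Above each
$f\in\Sigma'_v$ there are $\#(J(\Q_v)/2J(\Q_v))$ soluble orbits, and $G(\Q_v)$
covers each of them $\#J[2](\Q_v)$ times. By \eqref{eq:orbital} and
\eqref{eq:index}, we get
$\int\phi_v\,dT=\lambda_v^{-1}|2|_v^{-n}\Vol(\Sigma'_v)$. The product formula
then gives
\begin{equation}\label{eq:mass}
\prod_v\int_{V(\Q_v)}\phi_v\,dT=\mu(F).
\end{equation}

\subsection{The Selmer average}

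For $g\in G(\Z)\backslash G(\R)$, put
$$\Phi_X(g)=X^{-D}\sum_{T\in\LL^*}\phi_\infty(g^{-1}\cdot T/X)\prod_p\phi_p(T).$$
We compute $\int\Phi_X\,dg$ in two ways.

First, $X^D\int\Phi_X\,dg$ is the integral over $G(\Q)\backslash G(\A)$ of
$$\sum_T\phi_\infty(g_\infty^{-1}\cdot T/X)\prod_p\phi_p(g_p^{-1}\cdot T),$$
where $T$ runs over all elements of $V^\circ(\Q)$ that are not distinguished.
Unfold the integral and apply \eqref{eq:orbital}. The $G(\Q)$-orbit of $T$
contributes $\chi_\infty(T/X)\prod_p\chi_p(T)$, divided by the order of its
stabilizer. Solubility over $\R$ is locally constant, so it is unchanged by
positive scaling. Theorem~\ref{thm:selmer} and Proposition~\ref{prop:orbits} now
give
\begin{equation}\label{eq:unfold}
X^D\int_{G(\Z)\backslash G(\R)}\Phi_X\,dg
=\sum_{f\in F,\ h(f)<X}\frac{\#\Sel_2(J_f)-\#\{0,\eta\}}{\#J_f[2](\Q)}.
\end{equation}

Second, fix $g$. By (S1), summing over $\LL$ instead of $\LL^*$ changes
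$\Phi_X(g)$ by $o(1)$. If we also keep only the factors $\phi_p$ with $p\leq M$,
we obtain a Riemann sum, which tends to
$\int\phi_\infty\,dT\cdot\prod_{p\leq M}\int\phi_p\,dT$. By \eqref{eq:one}, for
large $M$ this truncation affects only the $T$ with $p^2\mid\Delta(T)$ for some
$p>M$. Apply Theorem~\ref{thm:unif} to $4T$, and let $M\to\infty$. By
\eqref{eq:mass}, we get $\Phi_X(g)\to\mu(F)$. Since $\Phi_X\ll\nu_X$,
Theorem~\ref{thm:cusp} and \eqref{eq:tamagawa} show that \eqref{eq:unfold} equals
$(4\mu(F)+o(1))X^D$.

Finally, repeat this argument with only those $f$, and those $T$, for which the
Galois group is not $S_N$. By (S1), the pointwise limit is now $0$. So these $f$
contribute $o(X^D)$ to \eqref{eq:unfold}. They number $o(X^D)$, and
$\#J_f[2](\Q)\leq2^{2n}$, so they also contribute $o(X^D)$ to
$\sum\#\Sel_2(J_f)$. For every other $f$, the summand in \eqref{eq:unfold} is
$\#\Sel_2(J_f)-2$. Therefore
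$$\sum_{f\in F,\ h(f)<X}\bigl(\#\Sel_2(J_f)-2\bigr)=(4\mu(F)+o(1))X^D.$$
Dividing by \eqref{eq:curves}, we find that the average of $\#\Sel_2(J_f)$ is
$2+4=6$. This proves Theorem~\ref{thm:main}. \qed

\end{document}
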